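\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\wh}{\mathrm{wh}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tran}{\mathrm{Tran}}
\newcommand{\fw}{\mathfrak{w}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Counting generic members]{On the enhanced Shahidi conjecture and the number of generic members of a local Arthur packet}
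\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we give a short proof of the enhanced Shahidi conjecture for $p$-adic symplectic and split odd special orthogonal groups, a theorem of Hazeltine, Liu and Lo. We count the generic members of a local Arthur packet directly from Arthur's character identities and the known tempered case. The argument works for every $p$, and it needs neither the explicit construction of the packets nor local character expansions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathrm{G}$ be a quasi-split connected reductive group over a number field. According to Arthur's conjectures (\cite{Art89}), the local components of the discrete automorphic representations of $\mathrm{G}$ are organized into finite collections, the local Arthur packets. For symplectic and special orthogonal groups, these packets are defined in \cite{Art13} by endoscopic character identities. In this paper, we use those identities to decide which packets contain a generic representation, without describing any member of a non-tempered packet.

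\subsection{Local Arthur packets}
Let $F$ be a finite extension of $\Q_p$ with Weil group $W_F$, and let $G_n$ be $\Sp_{2n}(F)$ or the split group $\SO_{2n+1}(F)$. We view a local Arthur parameter
\[ \psi: W_F\times \SL_2(\BC)\times \SL_2(\BC)\longrightarrow \widehat{G}_n \]
as a representation, through the standard representation of the dual group, and write
\begin{equation}\label{eq psi}
\psi=\bigoplus_i \rho_i|\cdot|^{x_i}\otimes S_{a_i}\otimes S_{b_i}.
\end{equation}
Here $\rho_i$ is an irreducible bounded representation of $W_F$, the $x_i$ are real with $|x_i|<\frac12$, and $S_a$ is the irreducible algebraic representation of $\SL_2(\BC)$ of dimension $a$. These parameters form the set $\Psi^+(G_n)$, and those with all $x_i=0$ form the subset $\Psi(G_n)$. One calls $\psi$ \emph{generic} when all $b_i=1$, and \emph{tempered} when all $b_i=1$ and all $x_i=0$. The same adjectives are used for the local Arthur packet $\Pi_\psi$, whose definition is recalled in \S\ref{sec packets}.

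\subsection{The enhanced Shahidi conjecture}
Shahidi predicted in \cite[Conjecture 9.4]{Sha90} that every tempered $L$-packet contains a generic representation. The enhanced conjecture adds a converse. For $G_n$, it reads as follows.

\begin{conj}[{\cite[Conjecture 1.6]{LS26}, \cite[Conjecture 1.1]{HLL24}}]\label{conj main}\
\begin{enumerate}
\item A parameter $\psi\in\Psi(G_n)$ is tempered exactly when $\Pi_\psi$ contains a generic representation.
\item A parameter $\psi\in\Psi^+(G_n)$ is generic exactly when $\Pi_\psi$ contains a generic representation.
\end{enumerate}
\end{conj}

Hazeltine, Liu and Lo proved this in \cite[Theorem 1.2]{HLL24}. We give a new proof, in the form of an exact count.

\begin{thm}[Theorem \ref{thm count} and Corollary \ref{cor main}]\label{thm intro}
Let $\psi\in\Psi^+(G_n)$ and let $\fw$ be any Whittaker datum of $G_n$. The number of $\fw$-generic members of $\Pi_\psi$, counted with multiplicity, is $1$ if $\psi$ is generic and $0$ otherwise. Consequently, Conjecture \ref{conj main} holds, and a generic representation of $G_n$ belongs to $\Pi_\psi$ for at most one $\psi$.
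\end{thm}

The idea is to treat the dimension of the space of Whittaker functionals as a linear form on virtual characters. The sum of all members of $\Pi_\psi$ is the endoscopic transfer of a stable character. We expand this stable character in standard stable characters and make two observations.
\begin{enumerate}
\item If $\psi$ is not generic, then the coefficients of the expansion add up to $0$ (Proposition \ref{prop sum}). Indeed, on the twisted general linear group, such a sum is the trace of an involution on the Whittaker coinvariants of a non-generic representation.
\item The transfer of each standard stable character has Whittaker multiplicity $1$ (Lemma \ref{lem one}). This follows from the tempered case by parabolic induction.
\end{enumerate}
By (2), the number of generic members is the sum of the coefficients, and (1) evaluates that sum.

We now compare with earlier work. The proof in \cite{HLL24} relies on M{\oe}glin's construction of the packets as reformulated by Atobe (\cite{Ato22}), on the intersection theory of \cite{HLL22}, on formulas for highest derivatives, and on the classification of generic representations of $G_n$. See \cite{HLL26} for even orthogonal groups. A second proof, by Hazeltine, Liu, Lo and Zhang (\cite{HLLZ22}), combines their closure ordering theorem with the Gross--Prasad--Rallis criterion for generic $L$-packets. A variant of it is noted in \cite[Remark 9.2]{LLS24}. Cunningham, Dijols, Fiori and Zhang (\cite{CDFZ24}) reduced the problem to Vogan's conjecture that Arthur packets are ABV-packets, which is the subject of \cite{CHL+26}. None of these tools is needed below. Beyond basic facts on parabolic induction and Whittaker functionals, we use only Arthur's definition of the packets by endoscopic transfer (\S\ref{sec packets}) and the tempered case of Shahidi's conjecture (Theorem \ref{thm tempered}). Both are also taken as known in \cite{HLL24}.

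The closest works in spirit are those of Liu and Shahidi (\cite{LS26}) and of Atobe and Ciubotaru (\cite{AC26}). They already use the endoscopic identity at the element $s_\psi$ to reach the unsigned sum over a packet. Since they study whole wavefront sets, they then compare local character expansions. This yields Conjecture \ref{conj main}(1) under a hypothesis on twisted wavefront sets, or for large $p$. Our contribution is to replace that comparison with observations (1) and (2). The expansion in standard characters is Arthur's (\cite[(2.2.9), (2.2.12)]{Art13}), and the action of the involution on Whittaker models plays a central role in \cite{Kon02, Var17}. We also mention that Ta\"ibi (\cite[Lemma 4.1.1]{Tai17}) counted the unramified members of a packet from the character identities, by means of the fundamental lemma.

The paper has three further sections. In \S\ref{sec prelim}, we state the results that we quote. In \S\ref{sec standard}, we prove observation (1). In \S\ref{sec proof}, we prove observation (2) and Theorem \ref{thm intro}.

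\section{Notation and preliminaries}\label{sec prelim}

Throughout, $H$ is one of the split groups $\Sp_{2m}(F)$, $\SO_{2m+1}(F)$, $\SO_{2m}(F)$ with $m\geq0$, and $\widehat H\subset\GL_N(\BC)$ is its dual group. The set $\Psi(H)$ is defined as for $G_n$. Even orthogonal groups occur only as factors of endoscopic groups of $\Sp_{2n}(F)$. For them, as in \cite{Art13}, parameters and representations are taken up to conjugation by the full orthogonal group, and test functions are invariant under the corresponding outer automorphism.

We write $\times$ and $\rtimes$ for normalized parabolic induction to general linear and classical groups, respectively. We identify a virtual representation with its character.

\subsection{Langlands classification}\label{sec Langlands}
Write an $L$-parameter of $\GL_N(F)$ as $\phi=\bigoplus_{i=1}^r\phi_i|\cdot|^{x_i}$, with $\phi_i$ tempered and $x_1>\dots>x_r$. Let $\tau_i$ be the tempered representation with parameter $\phi_i$. The standard module
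\[ M(\phi):=\tau_1|\cdot|^{x_1}\times\dots\times\tau_r|\cdot|^{x_r} \]
has a unique irreducible quotient $L(\phi)$. The parameters with a given supercuspidal support form a finite set. This set has a partial order for which $M(\phi)-L(\phi)$ is a sum of representations $L(\phi')$ with $\phi'<\phi$ (\cite{Zel80}, \cite[Chapter XI]{BW00}).

For any representation $\psi$ of the form \eqref{eq psi}, self-dual or not, put
\[ \phi_\psi(w,g):=\psi\big(w,g,\mathrm{diag}(|w|^{1/2},|w|^{-1/2})\big),\qquad s_\psi:=\psi(1,1,-1). \]
Let $\tau_\psi$ be the product of the shifted Speh representations $L(\phi_{\psi_i})$, where $\psi_i$ runs over the irreducible summands in \eqref{eq psi}. Set $\delta(\psi):=1$ if all $b_i=1$, and $\delta(\psi):=0$ otherwise. Note that $\delta$ is multiplicative in direct sums.

\subsection{Whittaker multiplicities}\label{sec Whittaker}
Fix a Whittaker datum $\fw$ of $G_n$, given by a non-degenerate character $\chi$ of a maximal unipotent subgroup $U$. It determines a datum on each $G_m$ with $m\leq n$, again denoted by $\fw$. On $\GL_N(F)$, we use the upper triangular unipotent group $U$ and $\chi(u)=\chi_F(\sum_i u_{i,i+1})$, where $\chi_F$ is a non-trivial character of $F$. For a representation $\pi$ of finite length of one of these groups, let $\pi_{U,\chi}$ be its space of $(U,\chi)$-coinvariants, and put
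\[ \wh(\pi):=\dim\pi_{U,\chi}. \]
The functor $\pi\mapsto\pi_{U,\chi}$ is exact, so $\wh$ extends linearly to virtual representations. For irreducible $\pi$, the value $\wh(\pi)$ is $1$ if $\pi$ is generic for the chosen datum and $0$ if not (\cite{Shal74}). Rodier's heredity theorem (\cite{Rod73, CS80}) gives
\begin{equation}\label{eq Rodier}
\wh(\tau\times\tau')=\wh(\tau)\wh(\tau'),\qquad \wh(\tau\rtimes\pi)=\wh(\tau)\wh(\pi).
\end{equation}

By \cite[Theorem 9.7]{Zel80}, $L(\phi)$ is generic if and only if no two of its segments are linked. This condition holds for twists of tempered parameters. It fails for $\phi_\psi$ as soon as some $b_i>1$, because a segment is linked to its shift by $|\cdot|$. With \eqref{eq Rodier}, we obtain
\begin{equation}\label{eq GL}
\wh(M(\phi))=1,\qquad \wh(\tau_\psi)=\delta(\psi),\qquad \wh(L(\phi_\psi))=0\ \text{ if }\delta(\psi)=0.
\end{equation}

Let $\theta(g)=J\,{}^tg^{-1}J^{-1}$, where $J$ is antidiagonal with entries $1,-1,1,\dots$. This involution of $\GL_N(F)$ preserves $(U,\chi)$. For a representation $V$ of $\GL_N(F)\rtimes\langle\theta\rangle$ of finite length, let $\tr_\theta(V)$ be its character on the coset $\GL_N(F)\rtimes\theta$, and put
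\[ \wh_\theta(V):=\tr(\theta\mid V_{U,\chi}). \]
If $\phi$ is self-dual, then the inducing data of $M(\phi)$ are $\theta$-stable. Thus $M(\phi)$ has two extensions to $\GL_N(F)\rtimes\langle\theta\rangle$, which differ by the sign character $\sgn$ of $\langle\theta\rangle$. The \emph{Whittaker-normalized} extension $\widetilde M(\phi)$ is the one with
\begin{equation}\label{eq normalization}
\wh_\theta(\widetilde M(\phi))=1.
\end{equation}
Its irreducible quotient $\widetilde L(\phi)$ extends $L(\phi)$.

\subsection{Local Arthur packets}\label{sec packets}
We use two linear transfer maps, both with Whittaker-normalized transfer factors. The twisted transfer $\Tran_\theta$ takes stable distributions on $H$ to distributions on $\GL_N(F)\rtimes\theta$. It is injective (\cite[Corollary 2.1.2]{Art13}). Next, for $n=n_++n_-$, put
\[ H_+\times H_-:=\begin{cases}\Sp_{2n_+}(F)\times\SO_{2n_-}(F)&\text{if }G_n=\Sp_{2n}(F),\\ \SO_{2n_++1}(F)\times\SO_{2n_-+1}(F)&\text{if }G_n=\SO_{2n+1}(F).\end{cases} \]
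This is the split endoscopic group of $G_n$, not necessarily elliptic, attached to
\[ s:=(1,-1)\in\widehat H_+\times\widehat H_-\subset\widehat G_n. \]
The transfer $\Tran$ takes stable distributions on $H_+\times H_-$ to invariant distributions on $G_n$, and is the identity when $s$ is central. It commutes with parabolic induction (see \cite[Chapter I]{MW16}). That is,
\begin{equation}\label{eq transfer induction}
\Tran\big((\tau_+\rtimes\Theta_+)\otimes(\tau_-\rtimes\Theta_-)\big)=\tau_+\times\tau_-\rtimes\Tran(\Theta_+\otimes\Theta_-)
\end{equation}
for representations $\tau_\pm$ of general linear groups of finite length, and stable virtual characters $\Theta_\pm$ of smaller groups of the same types as $H_\pm$.

For $\psi\in\Psi(H)$, the packet $\Pi_\psi$ is a finite multi-set of irreducible representations of $H$. Each member $\pi$ comes with a character $\langle\cdot,\pi\rangle$ of the component group of the centralizer of $\psi$ in $\widehat H$. Put
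\[ [\Pi_\psi]:=\sum_{\pi\in\Pi_\psi}\pi,\qquad \Theta_\psi:=\sum_{\pi\in\Pi_\psi}\langle s_\psi,\pi\rangle\,\pi. \]
Parts (1) and (2) of the next theorem are among the identities that define the packets. Part (3) describes how the packets of non-discrete parameters are built from those of Levi subgroups.

\begin{thm}[{\cite[Theorems 1.5.1, 2.2.1 and \S2.4]{Art13}}]\label{thm Arthur}\
\begin{enumerate}
\item For $\psi\in\Psi(H)$, the character $\Theta_\psi$ is stable, and $\Tran_\theta(\Theta_\psi)=\tr_\theta(\widetilde L(\phi_\psi))$.
\item For $\psi_\pm\in\Psi(H_\pm)$ and $\psi=\psi_+\oplus\psi_-\in\Psi(G_n)$, we have
\[ \Tran(\Theta_{\psi_+}\otimes\Theta_{\psi_-})=\sum_{\pi\in\Pi_\psi}\langle s\,s_\psi,\pi\rangle\,\pi. \]
\item If $\psi=\psi_1\oplus\psi_0\oplus\psi_1^\vee\in\Psi(H)$, then $[\Pi_\psi]=\tau_{\psi_1}\rtimes[\Pi_{\psi_0}]$.
\item The packets of the tempered parameters partition the set of irreducible tempered representations of $H$.
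\end{enumerate}
\end{thm}

The choice of $\fw$ affects the characters $\langle\cdot,\pi\rangle$, but not the multi-set $\Pi_\psi$.

A general $\psi\in\Psi^+(G_n)$ is uniquely of the form $\xi\oplus\psi_u\oplus\xi^\vee$, where $\xi$ collects the summands with $x_i>0$. Its packet is, by definition (\cite[(1.5.1)]{Art13}),
\begin{equation}\label{eq plus}
\Pi_\psi:=\{\tau_\xi\rtimes\pi_u\mid\pi_u\in\Pi_{\psi_u}\},
\end{equation}
and $[\Pi_\psi]$ is again the sum of its members. These induced representations are known to be irreducible (see the references in \cite[\S2.3]{HLL24}), although the computation of $\wh([\Pi_\psi])$ below does not use this.

A parameter in $\Psi(H)$ has \emph{good parity} if each of its irreducible summands is self-dual of the same type, orthogonal or symplectic, as $\widehat H$. In any $\psi\in\Psi^+(G_n)$, the summands without this property can be grouped into dual pairs. Hence Theorem \ref{thm Arthur}(3) and \eqref{eq plus} give
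\begin{equation}\label{eq reduction}
\psi=\psi_1\oplus\psi_{gp}\oplus\psi_1^\vee,\qquad [\Pi_\psi]=\tau_{\psi_1}\rtimes[\Pi_{\psi_{gp}}],
\end{equation}
with $\psi_{gp}$ of good parity.

\subsection{The tempered spectrum}
Our last input is the original conjecture of Shahidi, in its strong form.

\begin{thm}[{\cite[Proposition 8.3.2]{Art13}, \cite{Kon02, Var17, Ato17}}]\label{thm tempered}
For a tempered parameter $\phi$ of $G_n$, exactly one $\pi\in\Pi_\phi$ is $\fw$-generic, and its character $\langle\cdot,\pi\rangle$ is trivial.
\end{thm}

\section{Standard stable characters}\label{sec standard}

In this section, we expand $\Theta_\psi$ in standard stable characters and compute the sum of the coefficients.

Let $\phi$ be an $L$-parameter of $H$. Write
\begin{equation}\label{eq phi}
\phi=\xi\oplus\phi_0\oplus\xi^\vee,
\end{equation}
where $\phi_0$ is tempered and the irreducible summands of $\xi$ have positive exponents. The \emph{standard stable character} of $\phi$ is
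\[ \Theta_\phi:=M(\xi)\rtimes\Theta_{\phi_0}. \]
It is stable because parabolic induction preserves stability. The following lemma is contained in \cite[\S2.2]{Art13}. We include the argument because the sign of the extension matters for us.

\begin{lemma}\label{lem standard}
We have $\Tran_\theta(\Theta_\phi)=\tr_\theta(\widetilde M(\phi))$.
\end{lemma}

\begin{proof}
Write $M(\xi)=\tau_1|\cdot|^{x_1}\times\dots\times\tau_r|\cdot|^{x_r}$ as in \S\ref{sec Langlands}. For $z\in\BC^r$, put
\begin{align*}
\Theta_z&:=\tau_1|\cdot|^{z_1}\times\dots\times\tau_r|\cdot|^{z_r}\rtimes\Theta_{\phi_0},\\
I_z&:=\tau_1|\cdot|^{z_1}\times\dots\times\tau_r|\cdot|^{z_r}\times M(\phi_0)\times\tau_r^\vee|\cdot|^{-z_r}\times\dots\times\tau_1^\vee|\cdot|^{-z_1}.
\end{align*}
An action of $\theta$ on the inducing representation at $z=0$ serves for all $z$, and makes $I_z$ a holomorphic family of representations of $\GL_N(F)\rtimes\langle\theta\rangle$. The line of Whittaker functionals on $I_z$ is spanned by the Jacquet integral, which is holomorphic and non-zero for all $z$ (\cite{CS80}, \cite[Proposition 3.1]{Sha81}). So $\theta$ acts on this line by a sign independent of $z$. We choose the action for which the sign is $+1$.

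For $z\in i\R^r$, the representation $I_z$ is irreducible and tempered, and $\Theta_z$ is the stable character of the same tempered parameter by Theorem \ref{thm Arthur}(3). Thus $\Tran_\theta(\Theta_z)=\tr_\theta(I_z)$ by Theorem \ref{thm Arthur}(1). On each test function, both sides are entire in $z$. Hence the identity also holds at $z=(x_1,\dots,x_r)$, which proves the lemma.
\end{proof}

\begin{prop}\label{prop sum}
Let $\psi\in\Psi(H)$ be of good parity. There is a finite expansion over $L$-parameters of $H$,
\[ \Theta_\psi=\sum_\phi c(\psi,\phi)\,\Theta_\phi,\qquad\text{with}\qquad\sum_\phi c(\psi,\phi)=\delta(\psi). \]
\end{prop}

\begin{proof}
If $\delta(\psi)=1$, then $\psi$ is a tempered $L$-parameter and one term suffices. Assume $\delta(\psi)=0$. Let $X$ be the finite set of self-dual $L$-parameters of $\GL_N(F)$ with the same supercuspidal support as $\phi_\psi$.

First, we work on the twisted general linear group. Let $\mathcal R$ be the rational Grothendieck group of $\GL_N(F)\rtimes\langle\theta\rangle$, modulo the relations $V\otimes\sgn=-V$. Both $\tr_\theta$ and $\wh_\theta$ are well-defined linear maps on $\mathcal R$. Let $V$ be irreducible. If its restriction to $\GL_N(F)$ is reducible, then $V\cong V\otimes\sgn$, so $V=0$ in $\mathcal R$. Otherwise, $V=\pm\widetilde L(\phi')$ in $\mathcal R$ for a self-dual $\phi'$. Therefore, for $\phi\in X$,
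\[ \widetilde M(\phi)\in\widetilde L(\phi)+\sum_{\phi'\in X,\ \phi'<\phi}\Z\,\widetilde L(\phi'). \]
Inverting this unitriangular system, we find integers $c(\psi,\phi)$ with
\begin{equation}\label{eq expansion}
\widetilde L(\phi_\psi)=\sum_{\phi\in X}c(\psi,\phi)\,\widetilde M(\phi)\quad\text{in }\mathcal R.
\end{equation}
Apply $\wh_\theta$. The left side gives $0$, since $L(\phi_\psi)_{U,\chi}=0$ by \eqref{eq GL}. The right side gives $\sum_\phi c(\psi,\phi)$ by \eqref{eq normalization}. So the coefficients add up to $0$.

Next, we check that each $\phi\in X$ is a parameter of $H$. Let $\epsilon(\cdot)$ be $+1$ for orthogonal type and $-1$ for symplectic type. As $\psi$ has good parity, every element of the common supercuspidal support has the form $\rho|\cdot|^x$, with $\rho$ self-dual, $x\in\frac12\Z$ and $\epsilon(\rho)(-1)^{2x}=\epsilon(\widehat H)$. Decompose the self-dual parameter $\phi$ as in \eqref{eq phi}. A summand $\rho\otimes S_a$ of $\phi_0$ contributes $\rho|\cdot|^{(a-1)/2}$ to the support, so it is self-dual of type $\epsilon(\rho)(-1)^{a-1}=\epsilon(\widehat H)$. Since $\xi\oplus\xi^\vee$ carries forms of both types, $\phi$ has type $\epsilon(\widehat H)$. Moreover, the support determines the determinant, so $\det\phi=\det\phi_\psi=1$. Thus $\phi$ factors through $\widehat H$.

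Finally, apply $\tr_\theta$ to \eqref{eq expansion}. By Theorem \ref{thm Arthur}(1) and Lemma \ref{lem standard}, the stable characters $\Theta_\psi$ and $\sum_\phi c(\psi,\phi)\Theta_\phi$ have the same image under $\Tran_\theta$. This map is injective, and the proposition follows.
\end{proof}

\section{The enhanced Shahidi conjecture}\label{sec proof}

In this section, we transfer the expansion of Proposition \ref{prop sum} to $G_n$ and deduce Theorem \ref{thm intro}. We begin with the contribution of a single term.

\begin{lemma}\label{lem one}
For any $L$-parameters $\phi_\pm$ of $H_\pm$, the distribution $\Tran(\Theta_{\phi_+}\otimes\Theta_{\phi_-})$ is a virtual character of $G_n$, and
\[ \wh\big(\Tran(\Theta_{\phi_+}\otimes\Theta_{\phi_-})\big)=1. \]
\end{lemma}

\begin{proof}
Write $\phi_\pm=\xi_\pm\oplus\phi_{\pm,0}\oplus\xi_\pm^\vee$ as in \eqref{eq phi}. The parameter $\phi_0:=\phi_{+,0}\oplus\phi_{-,0}$ is tempered, so $s_{\phi_0}=1$. By \eqref{eq transfer induction} and Theorem \ref{thm Arthur}(2),
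\[ \Tran(\Theta_{\phi_+}\otimes\Theta_{\phi_-})=\sum_{\pi\in\Pi_{\phi_0}}\langle s_0,\pi\rangle\,M(\xi_+)\times M(\xi_-)\rtimes\pi, \]
where $s_0$ acts by $\pm1$ on $\phi_{\pm,0}$. By \eqref{eq Rodier} and \eqref{eq GL}, the value of $\wh$ on the right side is $\sum_\pi\langle s_0,\pi\rangle\wh(\pi)$. This equals $1$ by Theorem \ref{thm tempered}.
\end{proof}

We can now count the generic members of any packet.

\begin{thm}\label{thm count}
For every $\psi\in\Psi^+(G_n)$, we have
\[ \sum_{\pi\in\Pi_\psi}\wh(\pi)=\delta(\psi). \]
\end{thm}

\begin{proof}
Assume first that $\psi$ has good parity. Write $\psi=\psi_+\oplus\psi_-$, where $\psi_+$ and $\psi_-$ collect the summands $\rho\otimes S_a\otimes S_b$ with $b$ odd and with $b$ even, respectively. A summand of $\psi_-$ has even dimension and determinant $(\det\rho)^{ab}=1$, because $\rho$ is self-dual. So $\psi_\pm$ are parameters of good parity of split groups $H_\pm$ as in \S\ref{sec packets}, and the corresponding element $s$ is $s_\psi$. Since $s_\psi^2=1$, Theorem \ref{thm Arthur}(2) and Proposition \ref{prop sum} give
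\begin{align*}
[\Pi_\psi]&=\Tran(\Theta_{\psi_+}\otimes\Theta_{\psi_-})\\
&=\sum_{\phi_+,\phi_-}c(\psi_+,\phi_+)\,c(\psi_-,\phi_-)\,\Tran(\Theta_{\phi_+}\otimes\Theta_{\phi_-}).
\end{align*}
Applying $\wh$ and using Lemma \ref{lem one}, we obtain
\[ \wh([\Pi_\psi])=\Big(\sum_{\phi_+}c(\psi_+,\phi_+)\Big)\Big(\sum_{\phi_-}c(\psi_-,\phi_-)\Big)=\delta(\psi_+)\delta(\psi_-)=\delta(\psi). \]

For general $\psi\in\Psi^+(G_n)$, equations \eqref{eq reduction}, \eqref{eq Rodier} and \eqref{eq GL} now give
\[ \wh([\Pi_\psi])=\wh(\tau_{\psi_1})\,\wh([\Pi_{\psi_{gp}}])=\delta(\psi_1)\delta(\psi_{gp})=\delta(\psi), \]
as required.
\end{proof}

The next corollary contains all the assertions of \cite[Theorems 1.2, 4.6 and 4.7]{HLL24}.

\begin{cor}\label{cor main}
Conjecture \ref{conj main} holds. Moreover, let $\sigma$ be an irreducible generic representation lying in $\Pi_\psi$, where $\psi\in\Psi^+(G_n)$.
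\begin{enumerate}
\item[(i)] If $\psi\in\Psi(G_n)$, then $\sigma$ is tempered.
\item[(ii)] No other parameter in $\Psi^+(G_n)$ has $\sigma$ in its packet.
\end{enumerate}
\end{cor}

\begin{proof}
The terms of the sum in Theorem \ref{thm count} are non-negative, and $\fw$ is arbitrary. Hence $\Pi_\psi$ has a generic member for every Whittaker datum if $\psi$ is generic, and for none otherwise. This is Part (2) of Conjecture \ref{conj main}. The generic parameters in $\Psi(G_n)$ are the tempered ones, so Part (1) follows, and so does (i) by Theorem \ref{thm Arthur}(4).

For (ii), we know that $\psi$ is generic, so it is an $L$-parameter $\xi\oplus\phi_0\oplus\xi^\vee$ as in \eqref{eq phi}. By \eqref{eq plus}, $\sigma$ is the standard module $M(\xi)\rtimes\sigma_0$ for some $\sigma_0\in\Pi_{\phi_0}$. The uniqueness of Langlands data shows that $\sigma$ determines $\xi$ and $\sigma_0$, and $\sigma_0$ determines $\phi_0$ by Theorem \ref{thm Arthur}(4). Thus $\sigma$ determines $\psi$.
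\end{proof}

We close with a small example of the cancellation behind Theorem \ref{thm count}.

\begin{remark}
Let $G_n=\SO_5(F)$ and $\psi=\psi_+\oplus\psi_-$, where $\psi_+$ is the parameter of a supercuspidal representation $\sigma$ of $\SO_3(F)$ and $\psi_-=1\otimes S_1\otimes S_2$. Then $\Theta_{\psi_-}$ is the trivial character of $\SO_3(F)$. Its expansion is $(|\cdot|^{1/2}\rtimes1)-\St$, with coefficients $1$ and $-1$. The tempered packet of $\psi_+\oplus(1\otimes S_2\otimes S_1)$ consists of a generic member $\pi^+$ and a non-generic member $\pi^-$, and
\[ [\Pi_\psi]=(|\cdot|^{1/2}\rtimes\sigma)-(\pi^+-\pi^-). \]
Each of the two terms in parentheses has Whittaker multiplicity $1$, so no generic representation remains in $\Pi_\psi$.
\end{remark}

\end{document}
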